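\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tth}{\widetilde{\theta}_G}
\newcommand{\ths}{\theta^{*}_G}
\newcommand{\tD}{\widetilde{D}_G}
\newcommand{\pG}{\mathtt{p}_G}
\newcommand{\tp}{\widetilde{\mathtt{p}}_G}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\err}{\diamondsuit}

\title{A short proof of the finite sample nonparametric\\
Bernstein -- von Mises Theorem}
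\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Gaussian prior and a concave log-likelihood whose stochastic part is
linear. A theorem of Spokoiny and Panov says that the posterior is then close to
a Gaussian law centered at the penalized maximum likelihood estimator (pMLE).
The error is governed by an effective dimension. It is of order $n^{-1/2}$ in
total variation and of order $n^{-1}$ on centrally symmetric sets. The laborious
part of the known proofs is the bound on the posterior mass outside an ellipsoid.
We obtain this bound from one change of variables, built from the nearest point
map of the ellipsoid. The rest is Taylor's formula. The proof is self-contained,
covers infinite dimension, and slightly improves the constants.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F15. Secondary 60E15.

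\section{Introduction}

The Bernstein -- von Mises (BvM) Theorem explains why a posterior distribution
can often be replaced by a normal one. In a fixed dimension the normal limit does
not depend on the prior; see \citet{vdV}. In high or infinite dimension the prior
remains visible, and the natural approximation is the Gaussian law that has the
same mode as the posterior and the same curvature there. A finite sample
justification has to settle two questions:
\begin{itemize}
\item tails: how much mass lies outside a given ellipsoid around the mode;
\item local shape: how close the two laws are inside this ellipsoid.
\end{itemize}
\citet{SP} answered both in terms of an \emph{effective dimension} $\pG$, which
can be small even if the parameter space is infinite dimensional. Their main
result is Theorem~2.9 of that paper, together with the accompanying
Proposition~2.8 and Corollary~2.10. Up to logarithms, it gives the accuracy
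$\sqrt{\pG^{3}/n}$ on all Borel sets and $\pG^{3}/n$ on centrally symmetric ones.

Most of the work goes into the tails, and it has four parts. Concavity is used to
bound the log-density along rays leaving the ellipsoid. A deviation inequality
for Gaussian quadratic forms is established, following \citet{LM}. The bound
along rays is integrated against this inequality. Finally, the normalizing
constant is bounded from below. Later dimension free versions keep this scheme;
see \citet{Sp23} and \citet[Theorem~2.3]{KS}. The scheme also needs a global lower
bound on the Hessian of the negative log-posterior. This bound is an explicit
assumption in \citet{KS}, while \citet{SP} use it without listing it among their
conditions.

Other recent work concerns the local shape. \citet{KGB} and \citet{Ka} improve the
dependence on the dimension by a log-Sobolev inequality, and \citet{KS} extend the
improvement to the effective dimension. \citet{PK} obtain sharper second order
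bounds, with control of the tails among their assumptions. We do not pursue these
refinements. \citet{Br} proves a BvM Theorem for log-concave posteriors by convex
analysis, in a fixed dimension and without rates.

This paper replaces all four parts of the tail argument by one step. We push each
point outside the ellipsoid inward along the normal through its nearest point on
the ellipsoid. By convexity on this line, the density grows at least as much as it
does at the nearest point, where Taylor's formula is available. The loss of volume
is controlled by a trace, and this trace is the effective dimension. The resulting
proof has the following features:
\begin{itemize}
\item one lemma bounds the tails of both the posterior and the Gaussian law;
\item no deviation inequality or functional inequality is used, and no Gaussian
integral or normalizing constant is estimated;
\item the global Hessian bound is not needed, so concavity alone suffices.
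\end{itemize}

Several ingredients are known. The localization of the pMLE, the cancellation of
the stochastic term, and the symmetrization $u\mapsto-u$ are taken from
\citet{SP}. Conditioning both laws on the ellipsoid follows \citet{KGB} and
\citet{Ka}. The hyperbolic cosine produced by symmetrization also appears in
\citet{PK}. Bounding the measure of a set by moving it to a region of higher
density is a classical device, and the Chernoff bound for $\chi^{2}$ can be viewed
as its linear case. Dimension free bounds on the mass of a log-concave measure
outside dilates of a symmetric convex set go back to \citet{Bo} and \citet{LS}.
They suggest that concavity should suffice here, but we do not use them. What
appears to be new is the map in Lemma~\ref{Ltail} and the bound it yields.

Section~\ref{Smain} lists the conditions and states the results.
Appendix~\ref{Stools} contains the tail lemma, and Appendix~\ref{Sproofs} derives
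the results from it.

\section{Nonparametric BvM Theorem}
\label{Smain}

We work in the setting of \citet{SP}. Let $L(\theta)$,
$\theta\in\Theta\subseteq\R^{p}$, be a possibly misspecified log-likelihood of
the data $Y$. Here $p\le\infty$, and $\R^{\infty}$ stands for the Hilbert space
$\ell_2$. The prior is a Gaussian measure $\Pi=\ND(0,G^{-2})$ on $\R^p$. After
restricting the model to its support, $G^{-2}$ is an injective trace class
operator. The posterior law of the parameter $\vartheta_G$ is proportional to
$e^{L(\theta)}\,\Pi(d\theta)$ on $\Theta$. Put
\[
  L_G(\theta)=L(\theta)-\|G\theta\|^2/2 ,
\]
and let $\tth$ (the pMLE) and $\ths$ be the maximizers over $\Theta$ of $L_G$ and
of $\E L_G$. With $f=\E L$, write
\[
  \F(\theta)=-\nabla^2f(\theta),\qquad
  \F_G(\theta)=\F(\theta)+G^2,\qquad
  D_G^2=\F_G(\ths),\qquad
  \tD^2=\F_G(\tth).
\]

\subsection{Conditions}
\label{Scond}

Fix a positive self-adjoint operator $H$, a local set
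$\Theta^\circ\subseteq\Theta$, and positive numbers $\xx,z,r_G,r_0$. Define two
ellipsoids
\[
  \AG=\{\theta\colon\|D_G(\theta-\ths)\|\le r_G\},\qquad
  U=\{u\colon\|Hu\|\le r_0\}.
\]
The following conditions are in force throughout.
\begin{description}
\item[$(\mathcal L)$] $\Theta$ is open and convex, and $f$ is concave.
\item[$(E)$] $\zeta=L-\E L$ is linear in $\theta$, with gradient $\nabla\zeta$.
\item[$(HG)$] For $\theta\in\Theta^\circ$, one has $H^2\le\F_G(\theta)$, and the
effective dimension $\pG(\theta)=\tr\{H\,\F_G^{-1}(\theta)H\}$ is finite.
\item[$(\mathcal L_0)$] At each $\theta\in\Theta^\circ$, the function $f$ is four
times differentiable, and for all $u$
\[
  \frac1{k!}\,\Bigl|\frac{d^k}{dt^k}f(\theta+tu)\Bigr|_{t=0}
  \le\tau_k\|Hu\|^k,\qquad k=3,4 .
\]
If $\tth\in\AG$, the same holds at each $\theta\in\tth+U$, and these points lie
in $\Theta$.
\item[$(r_G)$] $\AG\subseteq\Theta^\circ$ and $(1-3r_G\tau_3)\,r_G\ge z$.
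\item[$(r_0)$] $C_0=1-3r_0\tau_3\ge1/2$, and
$C_0r_0\ge2\sqrt{\pG(\theta)}+\sqrt{\xx}$ for $\theta\in\Theta^\circ$.
\end{description}
All results hold for every realization of the data in the event
\[
  \Omega(\xx)=\{\|D_G^{-1}\nabla\zeta\|\le z\}.
\]

\begin{remark}
\citet{SP} take a particular $z\le\sqrt{\tr B_G}+\sqrt{2\xx\|B_G\|}$, where
$B_G=HD_G^{-2}H$. The bound $\mathbb{P}(\Omega(\xx))\ge1-Ce^{-\xx}$ is one of the
hypotheses of their theorem. Their sub-Gaussian condition on $\nabla\zeta$ serves
only to guarantee it.

Condition $(\mathcal L_0)$ spells out two things that they use tacitly when
applying Taylor's formula on $\tth+U$: the derivatives are bounded in absolute
value, and the bounds are valid on that set. The latter is automatic if
$\AG+U\subseteq\Theta^\circ$.
\end{remark}

\subsection{Localization of the pMLE}

The first statement is Proposition~2.4 of \citet{SP}. It allows us to apply the
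conditions at the random point $\tth$. We include its short proof.

\begin{proposition}
\label{Pmle}
On $\Omega(\xx)$, the pMLE $\tth$ belongs to $\AG$.
\end{proposition}

\subsection{Posterior tails and Gaussian approximation}

Given the data, the two laws to be compared are
\[
  P(A)=\mathbb{P}\bigl(\vartheta_G-\tth\in A\mid Y\bigr),\qquad
  N=\ND(0,\tD^{-2}).
\]
The error terms are built from
\[
  \delta_3=r_0^3\tau_3,\qquad
  \delta_4=r_0^4\tau_4,\qquad
  \tp=\pG(\tth),\qquad
  \varepsilon=e^{-(\tp+\xx)/2}.
\]

\begin{proposition}
\label{Ptail}
On $\Omega(\xx)$, one has $P(U^c)\le\varepsilon$ and $N(U^c)\le\varepsilon$.
\end{proposition}

\begin{theorem}
\label{Tmain}
On $\Omega(\xx)$, every Borel set $A$ satisfies
\begin{equation}
\label{main}
  P(A)\le e^{\Delta}N(A)+\varepsilon,\qquad
  N(A)\le e^{\Delta}P(A)+\varepsilon
\end{equation}
with $\Delta=2\delta_3$. If $A=-A$, then \eqref{main} also holds with
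$\Delta=\delta_3^2/2+2\delta_4$.
\end{theorem}

The next corollary consists of Proposition~2.8, Theorem~2.9, and Corollary~2.10
of \citet{SP}, in this order. In the last one the constants are now explicit.

\begin{corollary}
\label{CSP}
Suppose also that $\err=4\delta_3^2+4\delta_4\le1/2$. The following holds on
$\Omega(\xx)$.
\begin{enumerate}
\item[(i)] The posterior tail ratio satisfies
\[
  \frac{P(U^c)}{P(U)}\le\rho:=\frac1{1-\err}\,\frac{\varepsilon}{1-\varepsilon}.
\]
\item[(ii)] For every Borel set $A=-A$,
\[
  \frac{1-\err}{1+\err+\rho}\,N(A)-\rho
  \;\le\;P(A)\;\le\;
  \frac{1+\err}{(1-\err)(1-e^{-\xx})}\,N(A)+\rho .
\]
For an arbitrary Borel set, the same is true with $\delta_3$ replacing $\err$.
\item[(iii)] If $\xx=2\log n$, then
\[
  \sup_{A=-A}|P(A)-N(A)|\le\frac{\err}{2}+\frac1n,\qquad
  \sup_{A}|P(A)-N(A)|\le2r_0^3\tau_3+\frac1n .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
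For $n$ independent observations one typically has $\tau_k\lesssim n^{1-k/2}$ and
$r_0^2\asymp\pG+\log n$. The two errors in (iii) are then of order $r_0^6/n$ and
$r_0^3/\sqrt n$.
\end{remark}

\begin{remark}
Two points in the printed Theorem~2.9 of \citet{SP} need interpretation. Its last
sentence has $\tau_3$ where its proof and Corollary~2.10 have
$\delta_3=r_0^3\tau_3$, and we follow the latter. Also, $\rho$ in (ii) has to mean
the upper bound in (i). With the exact ratio $P(U^c)/P(U)$ in its place, both
inequalities can fail.

To see this, take $p=1$, $L(\theta)=-\theta^2/4$, $G^2=1/2$, $H^2=2/3$, and
$r_0=2\sqrt{2/3}+\sqrt{\xx}$. Then $U=[-a,a]$ with $a=2+\sqrt{3\xx/2}$. Let
$\Theta=\Theta^\circ=(-a-\eta,a+\eta)$ with $\eta>0$, and
$r_G=z\le\sqrt{2/3}+\sqrt{4\xx/3}<a$. All conditions hold with $\err=0$, and the
exact ratio tends to zero with $\eta$. On the other hand, $N=\ND(0,1)$, so that
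$N(U^c)>e^{-\xx}$ for large $\xx$. Hence, for small $\eta$, the lower bound would
fail at $A=U^c$ and the upper bound at $A=U$.
\end{remark}

\appendix

\section{Tools: a tail bound by change of variables}
\label{Stools}

The lemma below says that a convex potential which is nearly quadratic on an
ellipsoid leaves little mass outside it. For $\delta=0$, the factor in
\eqref{tail} is the Chernoff bound for $\mathbb{P}(\chi^2_q>r^2)$.

\begin{lemma}
\label{Ltail}
Let $p<\infty$, let $B$ be a symmetric matrix with $0<B\le I$ and
$\tr B\le q<r^2$, and put $\mathcal E=\{u\colon\langle Bu,u\rangle\le r^2\}$. Let
$\Phi\colon\R^p\to(-\infty,\infty]$ be convex with
$\bigl|\Phi(u)-\|u\|^2/2\bigr|\le\delta$ on $\mathcal E$. Then
\begin{equation}
\label{tail}
  \int_{\mathcal E^c}e^{-\Phi}
  \le\Bigl(\frac r{\sqrt q}\Bigr)^{q}\,e^{2\delta-(r^2-q)/2}\int_{\R^p}e^{-\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
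For $u\notin\mathcal E$, let $v=v(u)$ be the point of $\mathcal E$ nearest to $u$.
Then $\langle Bv,v\rangle=r^2$. Since $Bv$ is an outer normal at $v$, we have
$u=v+tBv$ with $t>0$. Define
\[
  T(u)=u-sBv(u),\qquad s=1-\sqrt q/r\in(0,1).
\]

\emph{The gain in density.} The four points $u$, $u-sBv$, $v$, $v-sBv$ lie on one
line. The last two belong to $\mathcal E$, because $0\le I-sB\le I$ and this
matrix commutes with $B$. Increments of a convex function over intervals of equal
length increase along the line. Thus, if $\Phi(u)<\infty$,
\[
  \Phi(u)-\Phi(T(u))
  \ge\Phi(v)-\Phi(v-sBv)
  \ge s\langle Bv,v\rangle-\frac{s^2}2\|Bv\|^2-2\delta
  \ge\frac{r^2-q}2-2\delta .
\]
The last step uses $\|Bv\|^2\le r^2$ and $(2s-s^2)r^2=r^2-q$.

\emph{The loss of volume.} The nearest point map of a convex set is
$1$-Lipschitz. Hence $u\mapsto sBv(u)$ is a strict contraction, and $T$ is
injective. Moreover, $v=(I+tB)^{-1}u$ is smooth on $\mathcal E^c$, by the implicit
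function theorem applied to the equation $\langle Bv,v\rangle=r^2$ for $t$. Put
$M=B\,\nabla v$. Each power $M^k$, $k\ge1$, is $B$ times a matrix of norm at most
one, so $|\tr M^k|\le\tr B\le q$. Therefore
\[
  \log\det\nabla T=\log\det(I-sM)
  =-\sum_{k\ge1}\frac{s^k}k\tr M^k
  \ge q\log(1-s)=q\log\frac{\sqrt q}r .
\]

Changing variables, we conclude that
\[
  \int_{\R^p}e^{-\Phi}
  \ge\int_{\mathcal E^c}e^{-\Phi(T(u))}\det\nabla T(u)\,du
  \ge\Bigl(\frac{\sqrt q}r\Bigr)^{q}e^{(r^2-q)/2-2\delta}
     \int_{\mathcal E^c}e^{-\Phi}.
  \qedhere
\]
\end{proof}

\section{Proofs of the main results}
\label{Sproofs}

Throughout, the data are fixed in $\Omega(\xx)$.

\paragraph{Proof of Proposition~\ref{Pmle}.}
Suppose, to the contrary, that $\tth=\ths+t_0u$ with $\|D_Gu\|=r_G$ and $t_0>1$.
The function $g(t)=L_G(\ths+tu)$ is concave. It satisfies
$g'(0)=\langle\nabla\zeta,u\rangle\le zr_G$ and $g''(0)=-r_G^2$. Since
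$\|Hu\|\le r_G$, also $|g'''|\le6\tau_3r_G^3$ on $[0,1]$. By $(r_G)$ and $(HG)$,
\[
  g'(1)\le zr_G-r_G^2+3\tau_3r_G^3\le0,\qquad g''(1)\le-\|Hu\|^2<0 .
\]
Hence $g(t_0)<g(1)$, which contradicts the definition of $\tth$. \qed

\paragraph{The two densities.}
Define
\[
  W(u)=f(\tth)+\langle\nabla f(\tth),u\rangle-f(\tth+u),\qquad
  W_0(u)=\langle\F(\tth)u,u\rangle/2,
\]
with $W=\infty$ outside $K=\Theta-\tth$. Both functions are convex and
nonnegative. Since $\zeta$ is linear and $\nabla L_G(\tth)=0$, we have
$L_G(\tth+u)-L_G(\tth)=-W(u)-\|Gu\|^2/2$. Therefore
\begin{equation}
\label{dens}
  P(du)\propto e^{-W(u)}\,\Pi(du),\qquad N(du)\propto e^{-W_0(u)}\,\Pi(du),
\end{equation}
and $dP/dN\propto e^{R}$ with $R=W_0-W$. The function $R$ is the remainder in the
second order Taylor expansion of $f$ at $\tth$. By Proposition~\ref{Pmle} and
$(\mathcal L_0)$,
\begin{equation}
\label{taylor}
  |R(u)|\le\delta_3,\qquad |R(u)+R(-u)|\le2\delta_4,\qquad u\in U .
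\end{equation}
The second bound holds because the cubic terms cancel.

\paragraph{Proof of Proposition~\ref{Ptail}.}
Let $p<\infty$; the case $p=\infty$ is treated in the last paragraph. In the
variable $\tD u$, both $P$ and $N$ have densities proportional to $e^{-\Phi}$ with
$\Phi$ as in Lemma~\ref{Ltail}, where
\[
  B=\tD^{-1}H^2\tD^{-1},\qquad q=\tp,\qquad r=r_0,\qquad\delta=\delta_3 .
\]
It remains to check that the factor in \eqref{tail} is at most $\varepsilon$. Put
$b=C_0r$. Then $3\delta=r(r-b)$, and $(r_0)$ gives $b\le r\le2b$ and
$b\ge2\sqrt q+\sqrt{\xx}$. In particular $3b-r\ge2\sqrt q$, so
\[
  r^2-4\delta=b^2+\tfrac13(r-b)(3b-r)\ge b^2+\tfrac23\sqrt q\,(r-b).
\]
The inequality $\log y\le(y+1)/3$ gives
$2q\log(r/\sqrt q)\le\frac23(r\sqrt q+q)$. Hence
\[
  r^2-4\delta-q-2q\log\frac r{\sqrt q}
  \ge b\bigl(b-\tfrac23\sqrt q\bigr)-\tfrac53q
  \ge\tfrac83q+\xx-\tfrac53q=q+\xx ,
\]
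as required. \qed

\paragraph{Proof of Theorem~\ref{Tmain}.}
We first compare the two laws conditioned on $U$. With $h=e^R$,
\[
  P(A\mid U)=\int_{A\cap U}h\,dN\Big/\int_Uh\,dN ,
\]
and $e^{-\delta_3}\le h\le e^{\delta_3}$ on $U$. If $A=-A$, the symmetry of $N$
and $U$ allows us to use instead
\[
  h(u)=\frac{e^{R(u)}+e^{R(-u)}}2
      =e^{\{R(u)+R(-u)\}/2}\cosh\frac{R(u)-R(-u)}2 .
\]
By \eqref{taylor} and $1\le\cosh y\le e^{y^2/2}$, this function lies between
$e^{-\delta_4}$ and $e^{\delta_4+\delta_3^2/2}$ on $U$. In either case
$\sup_Uh\le e^{\Delta}\inf_Uh$, and so
\[
  e^{-\Delta}N(A\mid U)\le P(A\mid U)\le e^{\Delta}N(A\mid U).
\]
Now $P(U)\ge1-\varepsilon$ gives $P(A^c)\ge(1-\varepsilon)P(A^c\mid U)$. Passing to
complements and using $N(U)\ge1-\varepsilon$, we get
\[
  P(A)\le\varepsilon+(1-\varepsilon)P(A\mid U)
  \le\varepsilon+e^{\Delta}(1-\varepsilon)N(A\mid U)
  \le\varepsilon+e^{\Delta}N(A).
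\]
The same argument applies with $P$ and $N$ interchanged. \qed

\paragraph{Proof of Corollary~\ref{CSP}.}
Proposition~\ref{Ptail} gives $P(U^c)/P(U)\le\varepsilon/(1-\varepsilon)$, which
implies (i).

For (ii), put $y=\err$ if $A=-A$, and $y=\delta_3$ in the general case. Then
$y<1$ and $e^{\Delta}\le e^{2y}\le(1+y)/(1-y)$. Thus \eqref{main} yields
\[
  \frac{1-y}{1+y}\,N(A)-\varepsilon\le P(A)\le\frac{1+y}{1-y}\,N(A)+\varepsilon .
\]
This is stronger than (ii), because $\varepsilon\le\rho$.

Finally, \eqref{main} gives
$P(A)-N(A)\le(1-e^{-\Delta})P(A)+\varepsilon\le\Delta+\varepsilon$, and likewise
for $N(A)-P(A)$. Part (iii) follows, since $\delta_3^2/2+2\delta_4\le\err/2$ and
$\varepsilon\le e^{-\xx/2}=1/n$. \qed

\paragraph{The case $p=\infty$.}
Only \eqref{dens} and Proposition~\ref{Ptail} need a comment. For \eqref{dens} we
use two standard descriptions of Gaussian densities; see \citet{Bog}. First, for a
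bounded $\F\ge0$, the law $\ND(0,(\F+G^2)^{-1})$ has $\Pi$-density proportional to
$e^{-\langle\F u,u\rangle/2}$. Second, by the Cameron -- Martin formula, if
$\|Ga\|<\infty$, then the image of $\Pi$ under $\theta\mapsto\theta-a$ has
$\Pi$-density proportional to $e^{-\langle Ga,Gu\rangle}$, with the exponent
understood as a measurable linear functional. For $a=\tth$, stationarity gives
$\langle Ga,Gu\rangle=\langle\nabla L(\tth),u\rangle$, and \eqref{dens} follows.

Let $\pi_m$ be the projector onto the span $E_m$ of the first $m$ eigenvectors of
$G^{-2}$. Restrict $W$ and the forms $\|Hu\|^2$ and $\|\tD u\|^2$ to $E_m$. The
effective dimension can only decrease, since it equals $\sum_j\|He_j\|^2$ for any
basis $(e_j)$ orthonormal with respect to $\|\tD\cdot\|$. So the finite
dimensional proof, still with $q=\tp$, shows that the probability measure
$P_m(du)\propto e^{-W(\pi_mu)}\,\Pi(du)$ satisfies
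\[
  P_m(\|H\pi_mu\|>r_0)\le\varepsilon .
\]

The convex function $W$ is continuous at zero and hence on the open set $K$. Thus
$e^{-W}\le1$ is continuous off $\partial K$. Moreover, $\Pi(\partial K)=0$.
Indeed, $\partial K$ is covered by the sets $\{u\in\partial K\colon u+e\in K\}$,
where $e$ runs over a countable dense subset of $\bigcup_mE_m$. Each such set
meets any line parallel to $e$ in at most two points, so it is null by Fubini's
theorem. By dominated convergence, $P_m\to P$ in total variation.

Since $\F(\tth)$ and $G^{-2}$ are bounded, $\tD^2\le CG^2$ for some $C$. Hence
$\tr(HG^{-2}H)<\infty$, and $H\pi_mu\to Hu$ in $L_2(\Pi)$. Consequently,
\[
  P(\|Hu\|>r_0)\le\liminf_{m\to\infty}P_m(\|H\pi_mu\|>r_0)\le\varepsilon .
\]
The same argument with $W_0$ in place of $W$ applies to $N$. \qed

\begin{thebibliography}{99}

\bibitem[Bogachev(1998)]{Bog}
Bogachev, V.~I. (1998).
\emph{Gaussian Measures}. American Mathematical Society.

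\bibitem[Borell(1974)]{Bo}
Borell, C. (1974).
Convex measures on locally convex spaces.
\emph{Ark. Mat.} 12, 239--252.

\bibitem[Brunel(2026)]{Br}
Brunel, V.-E. (2026).
Bernstein-von Mises theorem for log-concave posteriors.
arXiv:2602.10256.

\bibitem[Kasprzak et~al.(2022)]{KGB}
Kasprzak, M.~J., Giordano, R., and Broderick, T. (2022).
How good is your Laplace approximation of the Bayesian posterior? Finite-sample
computable error bounds for a variety of useful divergences.
arXiv:2209.14992.

\bibitem[Katsevich(2023)]{Ka}
Katsevich, A. (2023).
Improved dimension dependence in the Bernstein-von Mises Theorem via a new
Laplace approximation bound.
arXiv:2308.06899.

\bibitem[Katsevich and Spokoiny(2025)]{KS}
Katsevich, A. and Spokoiny, V. (2025).
A unified theory of the high-dimensional Laplace approximation with application
to Bayesian inverse problems.
arXiv:2509.07952.

\bibitem[Laurent and Massart(2000)]{LM}
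Laurent, B. and Massart, P. (2000).
Adaptive estimation of a quadratic functional by model selection.
\emph{Ann. Statist.} 28, 1302--1338.

\bibitem[Lov\'asz and Simonovits(1993)]{LS}
Lov\'asz, L. and Simonovits, M. (1993).
Random walks in a convex body and an improved volume algorithm.
\emph{Random Structures Algorithms} 4, 359--412.

\bibitem[Peiretti and Kasprzak(2026)]{PK}
Peiretti, A. and Kasprzak, M.~J. (2026).
High-dimensional skew-symmetric Laplace approximations: sharper error bounds and
a hyperbolic refinement.
arXiv:2612.12017.

\bibitem[Spokoiny(2022)]{Sp23}
Spokoiny, V. (2022).
Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace
approximation.
arXiv:2204.11038.

\bibitem[Spokoiny and Panov(2019)]{SP}
Spokoiny, V. and Panov, M. (2019).
Accuracy of Gaussian approximation in nonparametric Bernstein -- von Mises
Theorem.
arXiv:1910.06028.

\bibitem[van~der Vaart(1998)]{vdV}
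van der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}

\end{document}
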